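\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Sharp Trace\\ Hardy--Sobolev--Maz'ya Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single short proof of the trace and fractional Hardy--Sobolev--Maz'ya inequalities of Filippas, Moschini and Tertikas, with best Hardy constants, on weakly mean convex domains, on convex domains and on the half space. Restricting the ground state transform to a graph $y=t\,d(x)$ splits the trace into two parts, each controlled by means of a classical Sobolev inequality. The argument needs neither a Lipschitz boundary nor a finite inner radius, and the Sobolev constant depends only on the dimension and the exponent $s$.
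\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Let $\Omega\subsetneq\R^n$ be a domain and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Hardy's inequality holds in $\Omega$ with the half space constant $\frac14$ whenever $\Omega$ is weakly mean convex, that is,
\begin{equation}\label{mc}
-\Delta d\ge0\qquad\text{in }\Omega
\end{equation}
as a distribution; see \cite{BFT}. For $n\ge3$, the Hardy--Sobolev--Maz'ya inequality adds the critical Sobolev norm without lowering this constant:
\begin{equation}\label{local}
\int_\Omega|\nabla f|^2dx\ge\frac14\int_\Omega\frac{f^2}{d^2}\,dx+c\Big(\int_\Omega|f|^{\frac{2n}{n-2}}dx\Big)^{\frac{n-2}{n}},\qquad f\in C_0^\infty(\Omega).
\end{equation}
It is due to Maz'ya \cite{M} for the half space $\R^n_+=\{x_n>0\}$. It was extended in \cite{FMT} to $C^2$ domains of finite inner radius satisfying \eqref{mc}, and in \cite{FL} to all convex domains, with $c=c(n)$.

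Filippas, Moschini and Tertikas \cite{FMoT1} found the counterparts of \eqref{local} for fractional Laplacians. Following Caffarelli and Silvestre \cite{CS}, they add a variable $y>0$ and state their results as trace inequalities for a local energy. Our purpose is to prove these results by a much shorter argument. Throughout,
\[
n\ge2,\qquad 0<s<1,\qquad a=1-2s,\qquad q=\frac{2n}{n-2s},
\]
and $\|\cdot\|_p$ is the $L^p$ norm in the $x$ variables. The first theorem concerns functions that vanish on the lateral boundary of $\Omega\times(0,\infty)$.

\begin{theorem}[\textbf{Trace Hardy \& Trace Hardy--Sobolev--Maz'ya I}]\label{th1}
Let $\Omega\subsetneq\R^n$ be a domain and
\[
\bar d_s=\frac{2\,\Gamma(1-s)\,\Gamma^2\!\left(\frac{3+2s}4\right)}{\Gamma(s)\,\Gamma^2\!\left(\frac{3-2s}4\right)}.
\]
{\bf(i)} Assume either that $\frac12\le s<1$ and \eqref{mc} holds, or that $0<s<1$ and $\Omega=\R^n_+$. Then every $u\in C_0^\infty(\Omega\times\R)$ satisfies
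\begin{equation}\label{H1}
\int_0^\infty\!\!\int_\Omega y^{a}|\nabla u|^2dxdy\ge\bar d_s\int_\Omega\frac{u^2(x,0)}{d^{2s}}\,dx .
\end{equation}
{\bf(ii)} For any $\Omega$ whose boundary is $C^1$ near one of its points, \eqref{H1} fails if $\bar d_s$ is replaced by a larger constant.\\
{\bf(iii)} There is $c=c(n,s)>0$ such that, under the assumptions of {\rm(i)},
\[
\int_0^\infty\!\!\int_\Omega y^{a}|\nabla u|^2dxdy\ge\bar d_s\int_\Omega\frac{u^2(x,0)}{d^{2s}}\,dx+c\,\|u(\cdot,0)\|_q^2 .
\]
\end{theorem}

In the second theorem only the trace is required to vanish outside $\Omega$.

\begin{theorem}[\textbf{Trace Hardy \& Trace Hardy--Sobolev--Maz'ya II}]\label{th2}
Let $\Omega\subsetneq\R^n$ be a domain and
\[
\bar k_s=\frac{2^{1-2s}\,\Gamma(1-s)\,\Gamma^2(s+\frac12)}{\pi\,\Gamma(s)}.
\]
{\bf(i)} Assume either that $\frac12\le s<1$ and $\Omega$ is convex, or that $0<s<1$ and $\Omega=\R^n_+$. Then every $u\in C_0^\infty(\R^n\times\R)$ with $u(x,0)=0$ for $x\notin\Omega$ satisfies
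\begin{equation}\label{H2}
\int_0^\infty\!\!\int_{\R^n}y^{a}|\nabla u|^2dxdy\ge\bar k_s\int_\Omega\frac{u^2(x,0)}{d^{2s}}\,dx .
\end{equation}
{\bf(ii)} For any $\Omega$ whose boundary is $C^1$ near one of its points, \eqref{H2} fails if $\bar k_s$ is replaced by a larger constant.\\
{\bf(iii)} There is $c=c(n,s)>0$ such that, under the assumptions of {\rm(i)},
\[
\int_0^\infty\!\!\int_{\R^n}y^{a}|\nabla u|^2dxdy\ge\bar k_s\int_\Omega\frac{u^2(x,0)}{d^{2s}}\,dx+c\,\|u(\cdot,0)\|_q^2 .
\]
\end{theorem}

These correspond to two nonlocal operators. The \emph{spectral} fractional Laplacian $(-\Delta_\Omega)^s$ is the $s$-th power of the Laplacian of $\Omega$ with zero boundary values. The \emph{Dirichlet} fractional Laplacian is the operator $(-\Delta)^s$ of $\R^n$, applied to functions extended by zero. Its quadratic form is
\begin{equation}\label{form}
((-\Delta)^sf,f)=\frac{c_{n,s}}2\int_{\R^n}\!\int_{\R^n}\frac{|f(x)-f(\xi)|^2}{|x-\xi|^{n+2s}}\,dxd\xi,\qquad c_{n,s}=\frac{s\,2^{2s}\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)}.
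\end{equation}

\begin{theorem}[\textbf{Hardy--Sobolev--Maz'ya for the Fractional Laplacians}]\label{th3}
There is $c=c(n,s)>0$ such that the following hold for all $f\in C_0^\infty(\Omega)$.\\
{\bf(i)} If $\frac12\le s<1$ and $\Omega$ is bounded and satisfies \eqref{mc}, then
\[
((-\Delta_\Omega)^sf,f)\ge\frac{2^{2s}\,\Gamma^2\!\left(\frac{3+2s}4\right)}{\Gamma^2\!\left(\frac{3-2s}4\right)}\int_\Omega\frac{f^2}{d^{2s}}\,dx+c\,\|f\|_q^2 .
\]
{\bf(ii)} If $s$ and $\Omega$ are as in Theorem \ref{th2}{\rm(i)}, then
\[
((-\Delta)^sf,f)\ge\frac{\Gamma^2(s+\frac12)}{\pi}\int_\Omega\frac{f^2}{d^{2s}}\,dx+c\,\|f\|_q^2 .
\]
{\bf(iii)} If $0<s<1$ and $\Omega=\R^n_+$, then
\[
\int_{\R^n_+}\!\int_{\R^n_+}\frac{|f(x)-f(\xi)|^2}{|x-\xi|^{n+2s}}\,dxd\xi\ge\kappa_{n,s}\int_{\R^n_+}\frac{f^2}{x_n^{2s}}\,dx+c\,\|f\|_q^2,
\]
where
\[
\kappa_{n,s}=\frac{2\,\Gamma^2(s+\frac12)}{\pi\,c_{n,s}}-\frac{\pi^{\frac{n-1}2}\,\Gamma(s+\frac12)}{s\,\Gamma(\frac n2+s)}.
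\]
In each case the Hardy constant is optimal, even with $c=0$, provided $\partial\Omega$ is $C^1$ near one of its points.
\end{theorem}

These statements contain all the main results of \cite{FMoT1}, namely Theorems 1.1--1.6 of the arXiv text. Apart from the half space, the Sobolev term is obtained there for $s>\frac12$, on uniformly Lipschitz domains of finite inner radius, with $c$ depending on $\Omega$. The value $s=\frac12$ was added in \cite{FMoT2}, and Nguyen \cite{N} generalized Theorem \ref{th1} by the same method and under the hypotheses of \cite{FMoT1}.

Theorem \ref{th3}(iii) answers a question of Frank and Seiringer \cite{FS}, and for it other proofs are known. For $s>\frac12$ it was proved by Sloane \cite{S} and Dyda \cite{D}. In the same range Dyda and Frank \cite{DF} derived it in a few lines from the nonlocal ground state representation. By a longer reduction to one dimension they also treated general domains, and their result implies Theorem \ref{th3}(ii) for $s>\frac12$ with $c=c(n,s)$. Dyda, Lehrb\"ack and V\"ah\"akangas \cite{DLV} covered the half space for all $s$, using John domains and two-weight bounds for Riesz potentials. These papers do not treat Theorem \ref{th1} or the spectral operator. There, to our knowledge, the removal of the extra hypotheses and the uniformity of $c$ are new.

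We keep the ground state substitution of \cite{FMoT1}, but use its remainder only where $y\le2d(x)$. In that region continuity and homogeneity give all the bounds we need. We restrict the transformed function to one graph $y=t\,d(x)$, $1\le t\le2$. The restriction is estimated by a weighted inequality in $\Omega$, Lemma \ref{lem:w}. What is left vanishes on the graph and is estimated by the usual trace Sobolev inequality. This replaces the hypergeometric and Legendre asymptotics, the seven weighted Hardy lemmas, the partition of unity and the case distinctions of \cite{FMoT1}.

For Theorems \ref{th1} and \ref{th2} we quote two inequalities. Both concern compactly supported functions on the whole space:
\begin{equation}\label{sob}
\|G\|_{\frac n{n-1}}\le C\,\|\nabla G\|_1,\qquad\qquad
\|U(\cdot,0)\|_q^2\le C\int_0^\infty\!\!\int_{\R^n}y^a|\nabla U|^2dxdy .
\end{equation}
The first is the Gagliardo--Nirenberg inequality. The second is the fractional Sobolev inequality \cite{L}, written in terms of the extension \cite{CS}. Here and below $C$ denotes positive constants depending only on $n$ and $s$.

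\section{The Trace Hardy Inequalities I \& II}\label{sec2}

This section contains the proof of parts (i) and (ii) of Theorems \ref{th1} and \ref{th2}. To treat the two theorems together, put
\[
(D,\lambda,\sigma)=(\Omega,\bar d_s,1)\quad\text{in case I},\qquad (D,\lambda,\sigma)=(\R^n,\bar k_s,0)\quad\text{in case II},
\]
\[
E[u]=\int_0^\infty\!\!\int_Dy^a|\nabla u|^2dxdy,\qquad H[u]=\int_\Omega\frac{u^2(x,0)}{d^{2s}}\,dx,\qquad \mathcal O=\big(D\times(0,\infty)\big)\cup\big(\Omega\times\{0\}\big).
\]
In parts (i) and (iii) it suffices to consider Lipschitz functions on $\{y\ge0\}$ with compact support in $\mathcal O$. Indeed, $(|u|-\tau)_+$ is such a function for $\tau>0$, its energy is at most $E[u]$, and the trace terms converge monotonically as $\tau\to0$.

Let $\delta=d$ in $\Omega$ and $\delta=-d$ outside $\Omega$. If $\Omega$ is convex then $\delta$ is concave, being the infimum of the signed distances to the supporting hyperplanes. Hence, under the assumptions of part (i) of either theorem, $|\nabla\delta|=1$ a.e.\ in $D$ and $\mu=-\Delta\delta$ is a nonnegative Radon measure on $D$. By mollification,
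\begin{equation}\label{mu}
\int_D\nabla\delta\cdot\nabla\psi\,dx=\int_D\psi\,d\mu\qquad\text{for Lipschitz $\psi$ with compact support in }D.
\end{equation}
For the half space $\mu=0$.

Our ground state is that of \cite{FMoT1}, but we define it as a Poisson integral of the power $\xi^{s-1/2}$ used in \cite{BD,FS}. The kernel
\[
P(r,y)=\frac{p_s\,y^{2s}}{(r^2+y^2)^{s+\frac12}},\qquad p_s=\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s)},
\]
satisfies $\int_\R P\,dr=1$ and $y^aP_{rr}+(y^aP_y)_y=0$ for $y>0$; cf.\ \cite{CS}. Set
\[
\Phi(r,y)=\int_\R P(r-\xi,y)\,g(\xi)\,d\xi,\qquad
g(\xi)=\begin{cases}\xi^{s-\frac12},&\xi>0,\\ -\sigma|\xi|^{s-\frac12},&\xi<0.\end{cases}
\]
Then $\Phi$ is smooth for $y>0$, solves the same equation as $P$, and is homogeneous of degree $s-\frac12=-\frac a2$. Away from the origin it is continuous up to $y=0$, with boundary values $g$.

\begin{prop}\label{prop}
{\rm(i)} For $y>0$, $\Phi(r,y)$ is positive if $r>0$, and in case II for every $r$.\\
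{\rm(ii)} If $s\ge\frac12$, then $\Phi_r>0$ for $y>0$.\\
{\rm(iii)} $-y^a\Phi_y(1,y)\to\lambda$ as $y\to0^+$.
\end{prop}

\begin{proof}
Part (i) holds because $P(r-\xi,y)>P(r+\xi,y)>0$ for $r,\xi>0$. If $s\ge\frac12$, then $g'$ is a nonzero nonnegative measure, which gives (ii).

For (iii), write $\Phi(r,y)=\Psi(r,y)-\sigma\Psi(-r,y)$, where $\Psi$ is the integral over $\xi>0$. Let $\rho=\sqrt{r^2+y^2}$ and $b=\sqrt{(\rho-r)/(2\rho)}$, and introduce $z\in\R$ by $\xi-\rho=2bz\sqrt{\rho\xi}$. Then
\[
y^2=4\rho^2b^2(1-b^2),\qquad (r-\xi)^2+y^2=4\rho\xi b^2(1+z^2),\qquad \frac{d\xi}{\xi}=\frac{2b\,dz}{\sqrt{1+b^2z^2}},
\]
so that
\[
\Psi=p_s\,\rho^{s-\frac12}(1-b^2)^s\,h(b),\qquad h(b)=\int_\R\frac{dz}{(1+z^2)^{s+\frac12}(1+b^2z^2)^{\frac12}}\le h(0).
\]
Differentiating $h$ and replacing $z$ by $z/b$, we get a Beta integral in the limit $b\to0$:
\[
-b^ah'(b)=\int_\R\frac{z^2\,dz}{(b^2+z^2)^{s+\frac12}(1+z^2)^{\frac32}}\longrightarrow B(1-s,s+\tfrac12).
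\]
For $r=1$ we have $b=\sin(\frac12\arctan y)$. Thus $b/y$ and $b_y$ tend to $\frac12$, while the factor in front of $h$ tends to $p_s$ and has derivative $O(y)$. Therefore
\[
-y^a\Psi_y(1,y)\longrightarrow2^{-2s}p_s\,B(1-s,s+\tfrac12)=\bar k_s .
\]
By its definition, $\Psi(-1,y)$ is $y^{2s}$ times a function that is smooth at $y=0$, and
\begin{equation}\label{minus}
y^a\Psi_y(-1,y)\longrightarrow2s\,p_s\int_0^\infty\frac{\xi^{s-\frac12}\,d\xi}{(1+\xi)^{2s+1}}=2s\,p_s\,B(s+\tfrac12,s+\tfrac12).
\end{equation}
The duplication and reflection formulas show that this limit equals $\bar k_s\sin\pi s$, and that $\bar d_s=(1+\sin\pi s)\,\bar k_s$. This proves (iii) in both cases.
\end{proof}

From now on $\phi(x,y)=\Phi(\delta(x),y)$. This function is positive and continuous on $\mathcal O$.

\begin{lemma}\label{lem:id}
Let $s$ and $\Omega$ be as in part {\rm(i)} of Theorem \ref{th1} (case I) or of Theorem \ref{th2} (case II). If $u=\phi w$ is Lipschitz with compact support in $\mathcal O$, then
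\begin{equation}\label{id}
E[u]-\lambda H[u]=\int_0^\infty\!\!\int_Dy^a\phi^2|\nabla w|^2dxdy+\int_0^\infty\!\!\int_Dy^a(\Phi\Phi_r)(\delta,y)\,w^2\,d\mu\,dy ,
\end{equation}
and both terms on the right are nonnegative.
\end{lemma}

\begin{proof}
The last term is nonnegative since either $\Phi_r>0$ or $\mu=0$. With $\psi=\phi w^2$ we have $|\nabla u|^2=\phi^2|\nabla w|^2+\nabla\phi\cdot\nabla\psi$. For fixed $y>0$, \eqref{mu} applied to $\Phi_r\psi$ gives
\[
\int_D\nabla_x\phi\cdot\nabla_x\psi\,dx=\int_D\Phi_r\psi\,d\mu-\int_D\Phi_{rr}\psi\,dx ,
\]
where $\Phi$ is evaluated at $(\delta(x),y)$. We integrate $y^a\phi_y\psi_y$ by parts over $y>\eps$ and use the equation for $\Phi$. The terms containing $\Phi_{rr}$ cancel, leaving
\[
\int_\eps^\infty\!\!\int_Dy^a\nabla\phi\cdot\nabla\psi\,dxdy=\int_\eps^\infty\!\!\int_Dy^a\Phi\Phi_r\,w^2\,d\mu\,dy-\int_D\eps^a\frac{\Phi_y}{\Phi}(\delta,\eps)\,u^2(x,\eps)\,dx .
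\]
For small $\eps$, the functions $u(\cdot,\eps)$ are supported in a fixed compact subset of $\Omega$. On that set $-\eps^a\Phi_y/\Phi\to\lambda d^{-2s}$ uniformly, by homogeneity and Proposition \ref{prop}(iii). Now let $\eps\to0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}, parts (i) and (ii)]
Part (i) is contained in Lemma \ref{lem:id}.

For (ii), first let $\Omega=\R^n_+$ and $\rho=\sqrt{x_n^2+y^2}$. Fix a nonzero $\eta\in C_0^\infty(\R^{n-1})$ with $\eta\ge0$. Let $0\le\chi_j\le1$ be smooth, equal to $1$ on $[2/j,1]$ and to $0$ outside $[1/j,2]$, with $|\chi_j'(\rho)|\le C/\rho$. Put $w_j=\eta(x_1,\dots,x_{n-1})\chi_j(\rho)$ and $u_j=\phi w_j$.

The integration by parts above applies to $u_j$ and produces no further boundary term. In case I this is because $\phi=0$ on $\{x_n=0\}$. In case II, for $x_n<0$ and $y\to0$, we have $\phi\to0$ while $y^a\phi_y$ stays bounded on the support of $w_j$, by \eqref{minus}. Since $y^a\phi^2\le C(y/\rho)^a$, which is integrable in the angle, polar coordinates give
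\[
E[u_j]-\lambda H[u_j]=\int_0^\infty\!\!\int_Dy^a\phi^2|\nabla w_j|^2dxdy\le C\int_0^2\big(\chi_j^2+\chi_j'^2\big)\rho\,d\rho\le C .
\]
On the other hand $H[u_j]\ge\log(j/2)\int\eta^2$. Hence $E[u_j]/H[u_j]\to\lambda$.

To get smooth functions, replace $u_j$ by $(u_j-\tau)_+$ with $\tau$ small, reflect evenly in $y$ and mollify. The mollifications converge uniformly, and also in energy because $|y|^a$ is an $A_2$ weight. So there are smooth $u$, whose restrictions to $\{y\ge0\}$ have compact support in $\mathcal O$, with $E[u]/H[u]$ arbitrarily close to $\lambda$.

For general $\Omega$, place the origin at the $C^1$ point, with the $x_n$-axis normal to $\partial\Omega$ and pointing into $\Omega$. Each compact subset of $\R^n_+$ lies in $\tau^{-1}\Omega$ for small $\tau$, and $\tau^{-1}d(\tau x)\to x_n$ uniformly on it. Thus $u(x/\tau,y/\tau)$ is admissible for $\Omega$ and has its trace in $C_0^\infty(\Omega)$. By scaling, its quotient $E/H$ tends to the half space quotient of $u$ as $\tau\to0$.
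\end{proof}

\section{A Weighted Sobolev Inequality}

One weighted estimate is needed, and it does not involve $y$. As in \cite{M,FMT}, we apply the $L^1$ Sobolev inequality to a product of powers of $d$ and $v$. The additional step is to use \eqref{mu} twice, once in each direction, to control the terms containing $\mu$. A similar way of closing an estimate through an intermediate weighted norm appears in \cite{BKS}, for flat singular sets and $1<p<2$.

\begin{lemma}\label{lem:w}
Let $\Omega$ satisfy \eqref{mc} and let $\mu=-\Delta d$. For every Lipschitz function $v$ with compact support in $\Omega$,
\begin{equation}\label{w}
\|d^{\,s-\frac12}v\|_q^2\le C\Big(\int_\Omega d\,|\nabla v|^2dx+\int_\Omega v^2d\mu\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $v\ge0$ and that the expression in parentheses is at most $1$. Put $\gamma=\frac s{n-2s}$, $\alpha=\frac{(n-1)\gamma}2>0$ and
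\[
G_k=d^{\,k\alpha}v^{2+k\gamma},\qquad I_k=\int_\Omega\frac{G_k}d\,dx,\qquad X=I_2+I_4^{1/2}<\infty .
\]
Since $I_4=\|d^{\,s-\frac12}v\|_q^q$, it is enough to show that $X\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{grad}
\int_\Omega\Big|\nabla G_k-k\alpha\frac{G_k}d\nabla d\Big|\,dx=(2+k\gamma)\int_\Omega d^{\,k\alpha}v^{1+k\gamma}|\nabla v|\,dx\le CI_{2k}^{1/2},\qquad k=1,2 .
\end{equation}

For $k=2$ this gives $\|\nabla G_2\|_1\le CX$. Hence, by \eqref{mu} and \eqref{sob},
\begin{equation}\label{G2}
\int_\Omega G_2\,d\mu\le CX,\qquad \|G_2\|_{\frac n{n-1}}\le CX .
\end{equation}
Let $\theta=\frac n{n-s}$, so that $\theta<2$. We have $G_4/d=(G_2/d)^{\theta(1-s)}\,G_2^{\theta s}$ and $\theta(1-s)+\theta s\frac{n-1}n=1$. H\"older's inequality therefore yields
\[
I_4\le I_2^{\theta(1-s)}\,\|G_2\|_{\frac n{n-1}}^{\theta s}\le CX^\theta .
\]

For $k=1$ we combine \eqref{grad} with \eqref{mu}. Using $G_1=v\,G_2^{1/2}$ and \eqref{G2}, we find
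\[
\alpha I_1\le\int_\Omega G_1\,d\mu+CI_2^{1/2}\le\Big(\int_\Omega v^2d\mu\Big)^{1/2}\Big(\int_\Omega G_2\,d\mu\Big)^{1/2}+CI_2^{1/2}\le CX^{1/2}.
\]

Finally, $I_2\le I_1^{2/3}I_4^{1/3}$ by H\"older's inequality, so
\[
X\le C\big(X^{\frac{1+\theta}3}+X^{\frac\theta2}\big).
\]
Both exponents are less than $1$, and hence $X\le C$.
\end{proof}

\begin{remark}
The proof is also valid for $s=1$ if $n\ge3$. For $f=d^{1/2}v$, \eqref{mu} gives
\[
\int_\Omega|\nabla f|^2dx-\frac14\int_\Omega\frac{f^2}{d^2}\,dx=\int_\Omega d\,|\nabla v|^2dx+\frac12\int_\Omega v^2d\mu .
\]
Thus \eqref{local} holds with $c=c(n)$ on every domain satisfying \eqref{mc}.
\end{remark}

\section{Trace Hardy--Sobolev--Maz'ya I \& II}

We now extract the Sobolev term from the remainder in \eqref{id}.

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}, part (iii)]
Let $u=\phi w$ be as in Lemma \ref{lem:id}, and put
\[
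R=E[u]-\lambda H[u],\qquad K=\{(x,y):x\in\Omega,\ 0\le y\le2d(x)\}.
\]
On $K$, the function $w$ is continuous, is locally Lipschitz where $y>0$, and vanishes for $x$ outside a compact subset of $\Omega$.

The function $\Phi(1,\cdot)$ is continuous and positive on $[0,2]$. If $\mu\ne0$, then $s\ge\frac12$ and the same is true of $\Phi_r(1,\cdot)$ on $[1,2]$. By homogeneity, \eqref{id} therefore implies
\begin{equation}\label{cone}
\iint_K\Big(\frac yd\Big)^a|\nabla w|^2dxdy+\int_\Omega\frac1d\int_d^{2d}w^2\,dy\,d\mu\le CR .
\end{equation}

\emph{The restriction to a graph.} For $1\le t\le2$, the function $v_t(x)=w(x,t\,d(x))$ is Lipschitz with compact support in $\Omega$. Moreover $|\nabla v_t(x)|\le3|\nabla w|(x,t\,d(x))$ for a.e.\ $(x,t)$. Substituting $y=t\,d(x)$ in \eqref{cone} we get
\[
\int_1^2\Big(\int_\Omega d\,|\nabla v_t|^2dx+\int_\Omega v_t^2\,d\mu\Big)dt\le CR .
\]
Fix $t$ for which the integrand is at most $CR$, and write $v=v_t$. This choice and Lemma \ref{lem:w} give
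\begin{equation}\label{v}
\int_\Omega d\,|\nabla v|^2dx\le CR,\qquad\|d^{\,s-\frac12}v\|_q^2\le CR .
\end{equation}

\emph{The difference.} Let $U=d^{\,s-\frac12}(w-v)$ for $x\in\Omega$, $0\le y\le t\,d(x)$, and $U=0$ elsewhere in $\R^n\times[0,\infty)$. As $w=v$ on the graph, $U$ is continuous, compactly supported, and locally Lipschitz for $y>0$. Below the graph,
\[
y^a|\nabla U|^2\le3\Big(\frac yd\Big)^a\Big(|\nabla w|^2+|\nabla v|^2+\frac{(w-v)^2}{d^2}\Big).
\]
Since $|a|<1$, we have $\int_0^{2d}(y/d)^{\pm a}dy\le Cd$. In particular, by the Cauchy--Schwarz inequality,
\[
(w-v)^2\le\Big(\int_0^{2d}|w_y|\,dy\Big)^2\le Cd\int_0^{2d}\Big(\frac yd\Big)^aw_y^2\,dy\qquad\text{on }K .
\]
Integrating, and using \eqref{cone} and \eqref{v}, we obtain
\[
\int_0^\infty\!\!\int_{\R^n}y^a|\nabla U|^2dxdy\le C\iint_K\Big(\frac yd\Big)^a|\nabla w|^2dxdy+C\int_\Omega d\,|\nabla v|^2dx\le CR .
\]
The second inequality in \eqref{sob} applies to $U$, by mollification as in Section \ref{sec2}, and gives $\|U(\cdot,0)\|_q^2\le CR$. Since
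\[
u(\cdot,0)=d^{\,s-\frac12}v+U(\cdot,0),
\]
this and \eqref{v} prove that $\|u(\cdot,0)\|_q^2\le CR$.
\end{proof}

\begin{remark}
The 2011 arXiv text of \cite{FMoT1} passes through two auxiliary inequalities that do not hold for all $s$. (We have not compared it with the journal version.) One bounds the norm of $u$ in $L^{2(n+1)/(n-2s)}(dxdy)$ by the energy. For $s>\frac12$ this exponent exceeds $\frac{2(n+1)}{n-1}$, so the bound fails for functions concentrating at a point with $y>0$. The other bounds a norm of the trace by $\iint y^{a/2}|\nabla u|\,dxdy$. For $s<\frac12$ it fails for $f(x)\chi(y/\eps)$ as $\eps\to0$, where $\chi$ is a cutoff with $\chi(0)=1$. The proof above uses neither, and so confirms the main theorems of \cite{FMoT1} as stated.
\end{remark}

\section{The Fractional Laplacians}

It remains to pass from traces to operators. Let $A$ be $-\Delta_\Omega$ in case I, with $\Omega$ bounded, and $-\Delta$ on $\R^n$ in case II. We use the energy form of the extension theorem \cite{CS,ST}, recalled in the Appendix: for $f\in C_0^\infty(D)$,
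\begin{equation}\label{ext}
\inf\big\{E[u]:u\in C_0^\infty(D\times\R),\ u(\cdot,0)=f\big\}=e_s\,(A^sf,f),\qquad e_s=\frac{2^{1-2s}\,\Gamma(1-s)}{\Gamma(s)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th3}]
In part (iii) of Theorems \ref{th1} and \ref{th2}, take the infimum over all $u$ with trace $f$. By \eqref{ext} we obtain (i) and (ii), whose Hardy constants are $\bar d_s/e_s$ and $\bar k_s/e_s$. The test functions of Section \ref{sec2} have traces $f\in C_0^\infty(\Omega)$ with $e_s(A^sf,f)\le E[u]$, so these constants are optimal.

For $\Omega=\R^n_+$, the double integral in \eqref{form} exceeds the one in (iii) by
\[
2\int_{\R^n_+}f^2(x)\int_{\{\xi_n<0\}}\frac{d\xi}{|x-\xi|^{n+2s}}\,dx=\frac{\pi^{\frac{n-1}2}\,\Gamma(s+\frac12)}{s\,\Gamma(\frac n2+s)}\int_{\R^n_+}\frac{f^2}{x_n^{2s}}\,dx .
\]
Hence (iii) and the optimality of $\kappa_{n,s}$, which was first shown in \cite{BD}, follow from the corresponding statements in (ii).
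\end{proof}

\section{Appendix}

We recall why \eqref{ext} holds with smooth test functions and with no regularity of $\partial D$. For $\nu>0$, the minimum of $\int_0^\infty y^a(\zeta'^2+\nu\zeta^2)\,dy$ subject to $\zeta(0)=1$ is $e_s\nu^s$. It is attained at $T(y\sqrt\nu)$, where $T(t)=2^{1-s}t^sK_s(t)/\Gamma(s)$ and $K_s$ is the modified Bessel function; see \cite{CS,ST}. By the spectral theorem, $E[u]\ge e_s(A^sf,f)$ for every $u$ in \eqref{ext}, and $u_*=T(y\sqrt A)f$ has energy exactly $e_s(A^sf,f)$. Moreover $u_*(\cdot,y)\in H_0^1(D)$, and
\[
\int_0^\infty y^a\|u_*(\cdot,y)\|_2^2\,dy=C\,(A^{s-1}f,f)<\infty ,
\]
because either $D$ is bounded, or $D=\R^n$ with $n\ge2$.

Take $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$, and let $Z=u_*-f(x)\chi(y)$. Since $Z$ has zero trace, the Cauchy--Schwarz inequality gives
\[
\eps^{-2}\int_0^\eps y^a\|Z\|_2^2\,dy\le C\int_0^\eps y^a\|Z_y\|_2^2\,dy\longrightarrow0\qquad\text{as }\eps\to0.
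\]
So $Z$ can be cut off near $y=0$ and near $y=\infty$ with an arbitrarily small error in energy. The resulting function lies in $H_0^1(D\times J)$ for an interval $J\Subset(0,\infty)$, and is therefore a limit of functions in $C_0^\infty(D\times J)$. Adding back $f\chi$ proves \eqref{ext}.

\end{document}
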